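\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The K\"ahler condition under Ricci flow]
{A short proof that Ricci flow with curvature bounded by $a/t$ stays K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(t)$ be a complete Ricci flow with $|\Rm(g(t))|\le a/t$ whose initial
metric is K\"ahler. Huang and Tam showed that every $g(t)$ is K\"ahler. We give
a short proof of their theorem. The complex structure is evolved by the linear
heat equation, and one Bernstein-type estimate, with a cut-off function that
absorbs the curvature term, shows that it remains parallel. The argument applies
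to any parallel tensor. The same cut-off function gives their second theorem, on
nonnegative holomorphic bisectional curvature, for every $a>0$.
\end{abstract}

\maketitle

\section{Introduction}

The work of Simon \cite{Simon} and of Cabezas-Rivas and Wilking \cite{CW}
produces, from certain complete metrics $g_0$ of possibly unbounded curvature,
solutions of the Ricci flow
\begin{equation}\label{e-flow}
\p_tg=-2\Ric,\qquad g(0)=g_0,
\end{equation}
which satisfy, for some constant $a>0$,
\begin{equation}\label{e-bound}
|\Rm(g(t))|_{g(t)}\le \frac at\qquad\text{on } M\times(0,T].
\end{equation}
To use these flows in complex geometry one has to know that a K\"ahler metric
stays K\"ahler. For flows of bounded curvature this goes back to Hamilton
\cite{Hamilton} and Shi \cite{Shi1997}. Under \eqref{e-bound} it is the main
theorem of Huang and Tam \cite[Theorem 1.1]{HT}:

\begin{thm}\label{t-intro-1}
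Let $(M,J_0,g_0)$ be a complete noncompact K\"ahler manifold. Suppose that
$g(t)$, $t\in[0,T]$, is a smooth complete solution of \eqref{e-flow} satisfying
\eqref{e-bound} for some $a>0$. Then $(M,J_0,g(t))$ is K\"ahler for every
$t\in[0,T]$.
\end{thm}

The purpose of this paper is to give a simpler proof.

The earlier proofs known to us go through the curvature tensor. Following
\cite{Shi1997}, Huang and Tam take the squared norm $\varphi$ of those components
of the curvature which vanish for a K\"ahler metric. It satisfies
$(\p_t-\Delta)\varphi\le C\varphi/t$. They show by induction that $\varphi$
vanishes to infinite order at $t=0$, deduce $\varphi\equiv0$ from a maximum
principle proved in two stages, and return from the curvature to the metric as in
\cite{Shi1997}. Lee and Tam \cite[Theorem 1.1 and Corollary 3.2]{LT2} shortened
this. In their maximum principle the vanishing at $t=0$ is raised to any order by
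successive barrier arguments, so the induction is not needed; the other steps are
still those of \cite{Shi1997}. See \cite{Flower} for a recent local maximum
principle. A second approach, due to Kotschwar \cite{K1,K2}, extends the structure
by an ODE and studies a coupled PDE--ODE system involving the curvature and its
derivatives. It was adapted to the bound \eqref{e-bound} by Liu and
Sz\'ekelyhidi \cite{LS} and, for product structures, by Cook \cite{Cook}.

We work with the complex structure itself. Let $J(t)$ be a bounded solution of the
\emph{linear} heat equation with initial value $J_0$. We do not require $J(t)$ to
be an almost complex structure. Along the Ricci flow no derivative of the
curvature appears in the equation for $\n J$. For a suitable cut-off function
$\eta$, the maximum principle then applies directly to
\[
\eta|\n J|^2+\e|J|^2,
\]
and letting $\e\to0$ gives $\n J=0$. It follows at once that $J(t)=J_0$. This
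proof does not use the evolution equation of the curvature, its decomposition into
types, estimates for its derivatives, or higher order vanishing at $t=0$. Apart
from basic Riemannian geometry, it quotes only linear parabolic theory on compact
domains.

The same function $\eta$ gives the second theorem of \cite{HT}:

\begin{thm}\label{t-intro-2}
In the situation of Theorem \ref{t-intro-1}, suppose that the holomorphic
bisectional curvature of $g_0$ is nonnegative. Then the same holds for $g(t)$ for
every $t\in[0,T]$.
\end{thm}

This is \cite[Theorem 1.2]{HT} when $a$ is small in terms of the dimension. The
restriction on $a$ was removed by Lee and Tam \cite[Theorem 3.1]{LT1}; see also
\cite{LT2}. For the applications of the two theorems to uniformization we refer to
\cite{HT}.

Several of our tools are borrowed. The distance estimate in Lemma \ref{l-phi} is
Perelman's \cite[Lemma 8.3]{Perelman}, used with a merely local Ricci bound as in
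Chen \cite{Chen}. High powers of such a cut-off function already occur in
\cite{HT,LT2}. The commutation formula behind Lemma \ref{l-bochner} can be found
in Kotschwar \cite[Lemma 4.3]{K1}. Test functions of the above form go back to
Bernstein, and in Ricci flow to Shi \cite{Shi1989}. A nonlinear heat flow of
almost complex structures was studied by He and Li \cite{HL}; see \cite{FFLMS} for
related flows coupled to the Ricci flow. The two points we have not found
elsewhere are the use of the linear heat equation for $J$ in this problem, and
Lemma \ref{l-eta}, which replaces the maximum principles of \cite{HT,LT2}.

The cut-off function is constructed in Section \ref{s-cutoff}. Section
\ref{s-kahler} contains the proof of Theorem \ref{t-intro-1} and a corollary on
product metrics. Theorem \ref{t-intro-2} is proved in Section \ref{s-bisectional}.

\section{A cut-off function}\label{s-cutoff}

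Throughout, $M$ is connected and noncompact, of real dimension $m$. The solution
$g(t)$ of \eqref{e-flow} is smooth on $M\times[0,T]$ and complete for each
$t\in[0,T]$. Norms, $\n$ and $\Delta=g^{ij}\n_i\n_j$ refer to $g(t)$, and
\[
\Box=\p_t-\Delta .
\]
The letters $c,c_1,c_2,\dots$ stand for positive constants determined by $m$. The
bound \eqref{e-bound} is not needed in this section.

A continuous function $u$ satisfies given differential inequalities at
$(x_0,t_0)$ \emph{in the barrier sense} if there is a smooth function
$\tilde u\le u$ on a neighborhood of $(x_0,t_0)$ in $M\times[0,T]$ which, at that
point, equals $u$ and satisfies the inequalities. We call $\tilde u$ a barrier.

\begin{lma}\label{l-phi}
For any $p\in M$ and $\sigma>0$ there is a continuous function
$\phi:M\times[0,T]\to[0,1]$ with compact support such that $\phi(p,\cdot)=1$ and,
at every point,
\[
|\n\phi|^2\le\sigma,\qquad \Box\phi\le\sigma
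\]
in the barrier sense.
\end{lma}

\begin{proof}
This is standard \cite{Perelman,Chen}; we include the argument. Let $d(x,t)$ be
the $g(t)$-distance from $p$ to $x$. Fix $t_0$ and $r>0$. The closed
$g(t_0)$-ball of radius $3r$ about $p$ is compact, so $g(t)\to g(t_0)$ uniformly
on it as $t\to t_0$. In particular, for $t$ near $t_0$ it contains every curve from
$p$ of $g(t)$-length at most $2r$. It follows that $d$ is continuous and, since
$[0,T]$ is compact, that each set $\{d\le r\}\subset M\times[0,T]$ is compact.
Choose $K\ge0$ with $\Ric\le Kg$ on $\{d\le1\}$.

Suppose $d(x_0,t_0)=l>1$. With respect to $g(t_0)$, let $\gamma:[0,l]\to M$ be a
minimizing unit speed geodesic from $p$ to $x_0$, and extend each small
$v\in T_{x_0}M$ to a parallel field $v(s)$ along $\gamma$. Put $f(s)=\min\{s,1\}$.
Let $\tilde d(\exp_{x_0}v,t)$ be the $g(t)$-length of the curve
$s\mapsto\exp_{\gamma(s)}(f(s)v(s))$, where $\exp$ is that of $g(t_0)$. Then
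$\tilde d$ is smooth near $(x_0,t_0)$ and $\tilde d\ge d$, with equality at
$(x_0,t_0)$. At that point, \eqref{e-flow} and the first and second variation
formulas give $|\n\tilde d|=1$ and
\begin{align*}
\p_t\tilde d&=-\int_0^l\Ric(\gamma',\gamma')\,ds,\\
\Delta\tilde d&=\int_0^l\big((m-1)f'^2-f^2\Ric(\gamma',\gamma')\big)\,ds.
\end{align*}
Hence
\[
\Box\tilde d=-\int_0^1\big(m-1+(1-s^2)\Ric(\gamma',\gamma')\big)\,ds\ge-(m+K).
\]

Let $\chi:\mathbb R\to[0,1]$ be smooth and nonincreasing, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\phi=\chi(d/r)$ with $r>1$. Near a
point where $d\le1$ we have $\phi\equiv1$. At any other point use
$\tilde\phi=\chi(\tilde d/r)\le\phi$, for which
\[
|\n\tilde\phi|\le\frac{|\chi'|}r,\qquad
\Box\tilde\phi\le\frac{(m+K)|\chi'|}r+\frac{|\chi''|}{r^2}.
\]
Now take $r$ large.
\end{proof}

The next lemma says that a cut-off function can absorb a potential of size $A/t$,
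however large $A$ is, provided the potential is continuous up to $t=0$.

\begin{lma}\label{l-eta}
Let $L$ be a continuous function on $M\times[0,T]$ with $tL\le A$ for some
$A\ge0$. For any $p\in M$ and $\e>0$ there is a continuous function $\eta\ge0$ on
$M\times[0,T]$ with compact support such that $\eta(p,\cdot)\ge1$ and, wherever
$\eta>0$,
\begin{equation}\label{e-eta}
\Box\eta+2\frac{|\n\eta|^2}{\eta}+L\eta\le\e
\end{equation}
in the barrier sense.
\end{lma}

\begin{proof}
Let $k=A+2$ and $q=2k+2$, and define $b>0$ by $(T+1)^kb^{k+1}=\e$. Take $\phi$
from Lemma \ref{l-phi} with $\sigma=b/(q(q+2))$. Its support is compact, so there
is $\delta\in(0,1]$ with $\delta L\le1$ on the support. With $\tau=t+\delta$ we
then have
\[
\tau L\le A+1=k-1\qquad\text{on the support of }\phi.
\]
Put $\psi=\tau^{-k}\phi^q$ and $y=\phi^2/\tau$, so that $\psi/\tau=y^{k+1}$ and
$\tau^{-k}\phi^{q-2}=y^k$. At a point where $\phi>0$, replace $\phi$ by its
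barrier. Then
\begin{align*}
\Box\psi+2\frac{|\n\psi|^2}{\psi}+L\psi
&=(\tau L-k)y^{k+1}+y^k\big(q\phi\,\Box\phi+q(q+1)|\n\phi|^2\big)\\
&\le y^k(b-y)\le b^{k+1}.
\end{align*}
Since $\psi(p,\cdot)\ge(T+1)^{-k}$, the function $\eta=(T+1)^k\psi$ is as
required.
\end{proof}

We have no control of $\delta$, and hence none of the size of $\eta$ at $t=0$.
This does no harm, because $\eta$ will only multiply functions which vanish at
$t=0$.

\section{Preservation of the K\"ahler condition}\label{s-kahler}

Let $D_t$ be Uhlenbeck's time derivative. It is the derivation on time-dependent
tensor fields which commutes with contractions, equals $\p_t$ on functions, and
acts on vector fields and $1$-forms by
\[
D_tX^i=\p_tX^i-R^i_lX^l,\qquad D_tS_j=\p_tS_j+R_j^lS_l .
\]
Equation \eqref{e-flow} says that $D_tg=0$. So $D_t$ commutes with raising and
lowering indices, and every tensor field $S$ satisfies
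\begin{equation}\label{e-norm}
\Box|S|^2=2\langle(D_t-\Delta)S,S\rangle-2|\n S|^2 .
\end{equation}
We compute in orthonormal frames, with the conventions
$[\n_k,\n_i]S_j=-R_{kijl}S_l$ and $R_{il}=R_{ikkl}$.

\begin{lma}\label{l-bochner}
If a tensor field $S$ of rank $r$ solves $D_tS=\Delta S$, then
\begin{align}
\Box|S|^2&=-2|\n S|^2,\label{e-S}\\
\Box|\n S|^2&\le-2|\n^2S|^2+cr|\Rm||\n S|^2.\label{e-dS}
\end{align}
\end{lma}

\begin{proof}
Equation \eqref{e-S} is a case of \eqref{e-norm}. For \eqref{e-dS}, first let $S$
be a $1$-form. From $\p_t\Gamma_{ij}^l=-\n_iR_{jl}-\n_jR_{il}+\n_lR_{ij}$ and from
the Ricci identity we get, respectively,
\begin{align*}
D_t\n_iS_j-\n_iD_tS_j&=R_{il}\n_lS_j+(\n_jR_{il}-\n_lR_{ij})S_l,\\
\Delta\n_iS_j-\n_i\Delta S_j&=R_{il}\n_lS_j-(\n_kR_{kijl})S_l-2R_{kijl}\n_kS_l .
\end{align*}
By the second Bianchi identity, $-\n_kR_{kijl}=\n_jR_{il}-\n_lR_{ij}$.
Subtracting, we find
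\[
(D_t-\Delta)\n_iS_j=2R_{kijl}\n_kS_l .
\]
For a tensor of rank $r$, with all indices lowered, each term above in which $j$
sits on a curvature factor occurs once for each index of $S$, and the same
cancellation takes place. Thus $(D_t-\Delta)\n S$ is a sum of $r$ terms of the
form $2R_{kijl}\n_kS_{\cdots l\cdots}$. Now apply \eqref{e-norm} to $\n S$.
\end{proof}

\begin{lma}\label{l-exist}
Let $S_0$ be a smooth tensor field with $|S_0|_{g_0}^2\le N$. Then $D_tS=\Delta S$
has a smooth solution on $M\times[0,T]$ with $S(0)=S_0$ and $|S|^2\le N$.
\end{lma}

\begin{proof}
The equation is a linear system with smooth coefficients and scalar principal part
$\p_t-g^{ij}\p_i\p_j$. We use two standard facts about such systems
\cite[Chapter VII]{LSU}. First, on a smooth relatively compact domain, the problem
with zero boundary values and smooth compactly supported initial value has a smooth
solution on $[0,T]$. Second, if $U\Subset V\Subset M$, then each derivative of a
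solution is bounded on $U\times[0,T]$ in terms of the coefficients, the initial
value on $V$, and the supremum of the solution on $V\times[0,T]$.

Exhaust $M$ by smooth domains $\Omega_1\Subset\Omega_2\Subset\cdots$. Choose
$\chi_j\in C_c^\infty(\Omega_{j+1})$ with $0\le\chi_j\le1$ and $\chi_j=1$ on
$\Omega_j$. Let $S^{(j)}$ be the solution on $\Omega_{j+1}$ with initial value
$\chi_jS_0$ and zero boundary values. By \eqref{e-S} and the maximum principle on
a compact domain, $|S^{(j)}|^2\le N$. Hence a subsequence converges smoothly on
compact subsets of $M\times[0,T]$, and the limit is the required solution.
\end{proof}

\begin{lma}\label{l-parallel}
Assume \eqref{e-bound}. Then every $g_0$-parallel tensor field $S_0$ extends to a
smooth family $S(t)$, $t\in[0,T]$, with $\n S=0$ and $D_tS=0$.
\end{lma}

\begin{proof}
The function $N=|S_0|_{g_0}^2$ is constant. Let $S$ be the solution from Lemma
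\ref{l-exist}. Fix $p\in M$ and $\e>0$. By \eqref{e-bound}, Lemma \ref{l-eta}
applies to the coefficient $L=cr|\Rm|$ in \eqref{e-dS}. With the resulting $\eta$
we claim that
\[
F:=\eta|\n S|^2+\e|S|^2\le\e N\qquad\text{on }M\times[0,T].
\]
This holds wherever $\eta=0$ or $\n S=0$, in particular at $t=0$ and outside a
compact set. So if the claim fails, $F$ attains its maximum at a point where
$t>0$, $\eta>0$ and $\n S\ne0$. After $\eta$ is replaced by its barrier, $F$ is
smooth near this point and still has a local maximum there. At this point
\eqref{e-S}, \eqref{e-dS} and \eqref{e-eta} give
\begin{align*}
0\le\Box F
&\le(\Box\eta+L\eta-2\e)|\n S|^2+4|\n\eta||\n S||\n^2S|-2\eta|\n^2S|^2\\
&\le\Big(\Box\eta+2\frac{|\n\eta|^2}{\eta}+L\eta-2\e\Big)|\n S|^2\\
&\le-\e|\n S|^2<0 .
\end{align*}
This contradiction proves the claim. Since $\eta(p,\cdot)\ge1$, we get
$|\n S|^2(p,t)\le\e N$ for all $t$. As $S$ does not depend on $p$ or $\e$, we
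conclude that $\n S\equiv0$, and then $D_tS=\Delta S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-intro-1}]
By Lemma \ref{l-parallel}, $J_0$ extends to a family of endomorphisms $J(t)$ with
$\n J=0$ and $D_tJ=0$. The tensors $J^2+\mathrm{id}$ and $g(J\cdot,J\cdot)-g$
vanish at $t=0$ and are annihilated by $D_t$. At each point of $M$ this is a
linear ODE, so they vanish for all $t$. Thus $(g(t),J(t))$ is a K\"ahler
structure. The Ricci endomorphism of a K\"ahler metric commutes with its complex
structure, so
\[
\p_tJ=D_tJ+\Ric\circ J-J\circ\Ric=0 .
\]
Therefore $J(t)=J_0$ for all $t\in[0,T]$.
\end{proof}

Other parallel structures can be treated in the same way. The following was proved
by Cook \cite{Cook} for $a$ small in terms of the dimension.

\begin{cor}\label{c-product}
Assume \eqref{e-bound} for some $a>0$. If $M=M_1\times M_2$ and $g_0$ is a product
metric, then so is $g(t)$ for every $t\in[0,T]$.
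\end{cor}

\begin{proof}
Apply Lemma \ref{l-parallel} to the projection $\pi_0$ onto $TM_1$. As above, the
identities $\pi^2=\pi=\pi^*$ persist. A parallel orthogonal projection commutes
with $\Ric$, so $\pi(t)=\pi_0$. Hence $TM_1$ and $TM_2$ are orthogonal and parallel
for $g(t)$. Let $X,Y$ be vector fields on one factor and $Z$ a vector field on the
other. Then $\n_ZX=\n_XZ$ lies in both distributions and so vanishes, and likewise
$\n_ZY=0$. Thus $Z(g(X,Y))=0$.
\end{proof}

\section{Preservation of nonnegative holomorphic bisectional curvature}
\label{s-bisectional}

Let $g(t)$ be as in Theorem \ref{t-intro-2}. By Theorem \ref{t-intro-1} it is a
K\"ahler-Ricci flow, and $\n J_0=0$, $D_tJ_0=0$. The normalization
$\p_tg_{\alpha\bar\beta}=-R_{\alpha\bar\beta}$ of \cite{HT} differs from
\eqref{e-flow} by a factor $2$ in time, which only changes $a$.

Below, $X,Y,U,V$ are vectors of type $(1,0)$, and Greek indices refer to a unitary
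frame $\{e_\mu\}$. For a tensor $P$ with the symmetries of a K\"ahler curvature
tensor, write $P\ge0$ if $P_{X\bar XY\bar Y}\ge0$ for all $X,Y$, and set
\[
Q(P)(X,Y)=\sum_{\mu,\nu}\Big(P_{X\bar X\mu\bar\nu}P_{\nu\bar\mu Y\bar Y}
-|P_{\mu\bar X\nu\bar Y}|^2+|P_{X\bar Y\mu\bar\nu}|^2\Big).
\]
The usual evolution equation of the curvature tensor $R$ under the K\"ahler-Ricci
flow \cite{Bando,Mok} reads
\begin{equation}\label{e-R}
\big((D_t-\Delta)R\big)_{X\bar XY\bar Y}=2Q(R)(X,Y).
\end{equation}
As in the compact case, we need Mok's null-vector condition \cite{Mok}. We recall
its proof.

\begin{lma}\label{l-null}
If $P\ge0$ and $P_{X\bar XY\bar Y}=0$, then $Q(P)(X,Y)\ge0$.
\end{lma}

\begin{proof}
Replace $X,Y$ in $P_{X\bar XY\bar Y}$ by $X+zU$, $Y+\bar zV$. The resulting
function of $z\in\mathbb C$ has a minimum at $0$. Applying $\p_z\p_{\bar z}$ there
gives
\[
P_{U\bar UY\bar Y}+P_{X\bar XV\bar V}+2\operatorname{Re}P_{U\bar XV\bar Y}\ge0 .
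\]
Choose the frame so that $P_{X\bar X\mu\bar\nu}=\lambda_\mu\delta_{\mu\nu}$; then
$\lambda_\mu\ge0$. Put $b_{\mu\nu}=P_{\mu\bar X\nu\bar Y}=b_{\nu\mu}$. For $s>0$,
the choice $U=e_\mu$, $V=-\sum_\nu\overline{b_{\mu\nu}}\,e_\nu/(\lambda_\nu+s)$
yields $P_{\mu\bar\mu Y\bar Y}\ge\sum_\nu|b_{\mu\nu}|^2/(\lambda_\nu+s)$. Hence
\[
\sum_\mu(\lambda_\mu+s)P_{\mu\bar\mu Y\bar Y}
\ge\sum_{\mu,\nu}\frac{\lambda_\mu+s}{\lambda_\nu+s}|b_{\mu\nu}|^2
\ge\sum_{\mu,\nu}|b_{\mu\nu}|^2,
\]
where the last step uses the symmetry of $b_{\mu\nu}$. Now let $s\to0$.
\end{proof}

Let $B_{\alpha\bar\beta\gamma\bar\delta}
=g_{\alpha\bar\beta}g_{\gamma\bar\delta}+g_{\alpha\bar\delta}g_{\gamma\bar\beta}$,
so that $B_{X\bar XY\bar Y}\ge|X|^2|Y|^2$. Following Bamler, Cabezas-Rivas and
Wilking \cite{BCW}, define
\[
\ell(x,t)=\min\{s\ge0:\ R+sB\ge0\text{ at }(x,t)\}.
\]
This function is continuous and $\ell\le c_1|\Rm|$. The next lemma is a weak form
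of their inequality for $\ell$, which is also the starting point in \cite{LT2}.

\begin{lma}\label{l-ell}
Wherever $\ell>0$, we have $\Box\ell\le c_2|\Rm|\ell$ in the barrier sense.
\end{lma}

\begin{proof}
Suppose $\ell(x_0,t_0)>0$. At this point $P=R+\ell B\ge0$, and there are $X,Y$ with
$P_{X\bar XY\bar Y}=0$ and $B_{X\bar XY\bar Y}=1$. In particular $|X||Y|\le1$.
Extend $X,Y$ by $g(t_0)$-parallel transport along geodesics from $x_0$, and then
in time by $D_tX=D_tY=0$. The extensions have type $(1,0)$ and satisfy
$B_{X\bar XY\bar Y}\equiv1$. So $\tilde\ell=-R_{X\bar XY\bar Y}\le\ell$, with
equality at $(x_0,t_0)$. At that point $\n X$, $\n Y$, $\Delta X$ and $\Delta Y$
vanish. By \eqref{e-R}, Lemma \ref{l-null} and the fact that $Q$ is quadratic,
\begin{align*}
\Box\tilde\ell=-2Q(R)(X,Y)
&\le2Q(R+\ell B)(X,Y)-2Q(R)(X,Y)\\
&\le c_3(|\Rm|\ell+\ell^2)\le c_2|\Rm|\ell .\qedhere
\end{align*}
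\end{proof}

\begin{proof}[Proof of Theorem \ref{t-intro-2}]
Fix $p\in M$ and $\e>0$. By \eqref{e-bound}, Lemma \ref{l-eta} applies to
$L=c_2|\Rm|+\ell$ and gives a function $\eta$. The product $\eta\ell$ has compact
support and vanishes at $t=0$. Unless it is identically zero, it has a positive
maximum at a point with $t>0$. Replace $\eta$ and $\ell$ by their barriers at this
point. Both are positive nearby, so their product still has a local maximum. There
$\n\ell=-\ell\,\n\eta/\eta$, and
\[
0\le\Box(\eta\ell)
\le\ell\Big(\Box\eta+2\frac{|\n\eta|^2}{\eta}+c_2|\Rm|\eta\Big)
\le\ell(\e-\eta\ell).
\]
Hence $\eta\ell\le\e$ everywhere, and so $\ell(p,t)\le\e$ for all $t$. Since $p$
and $\e$ are arbitrary, $\ell\equiv0$.
\end{proof}

\end{document}
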